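\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E_{\rm el}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\LB}{\lambda_{\rm B}}
\newcommand{\dm}{\,\mathrm d\mu}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Div}{\operatorname{div}}

\title{Optimal decay to equilibrium for bipolar\\ energy-reaction-diffusion systems with electrostatic potentials}
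\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove exponential convergence to equilibrium for the bipolar energy-reaction-diffusion system of Haskovec, Hittmeir, Markowich and Mielke, on the torus and in the confined full space. The result allows a given electrostatic potential, holds in every dimension, and needs no pointwise bounds on the internal energy. For all integrable data on the torus, and for data in a weighted $L^r$ space with $r>1$ in the full space, the rate is the spectral gap of the linearized system. This rate is optimal.

We also show that the unrestricted entropy entropy-production inequality, which was left open for these models, is false. It becomes true for a self-consistent potential and Shockley--Read--Hall recombination, precisely in dimensions $d\le4$.
\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of reaction-drift-diffusion equations that are coupled to an energy balance through a concave entropy. Haskovec, Hittmeir, Markowich and Mielke \cite{HHMM} derived such models as gradient systems. Extending the isothermal analysis of \cite{DFM}, they proved exponential convergence for two semiconductor systems, one on the torus and one in $\R^d$ with confinement. Their proofs require $d\le4$, a vanishing electrostatic potential, and an internal energy that lies between two positive multiples of its equilibrium value.

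Later work has concentrated on homogeneous materials in bounded domains. Mielke and Mittnenzweig \cite{MM} obtained entropy entropy-production estimates for more general reactions, under structural conditions on the entropy. Existence of solutions with cross diffusion was established in \cite{FHKM}. Hopf \cite{Hopf} relaxed the conditions of \cite{MM} for a particular model by adding an $L^2$ norm of the energy to the entropy. For a self-consistent potential, whose isothermal theory includes \cite{AMT,FK}, Kniely \cite{Kni} proved an entropy entropy-production estimate under a lower bound on the temperature and an upper bound on the energy.

The questions are already visible in the simplest system,
\begin{equation}\label{simple}
\dot n=\Delta n+k(e-np),\qquad \dot p=\Delta p+k(e-np),\qquad \dot e=\Delta e
\end{equation}
on $\T^d=\R^d/\mathbb Z^d$. Here $n,p,e$ are the densities of electrons, holes and internal energy. The quantities $C_0=\int(n-p)$ and $E_0=\int e$ are conserved, and the relative entropy $\cH$ decreases at the rate $\cP$, the entropy production. One would like to have
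\begin{equation}\label{EEP}
\cH\le K\cP\quad\text{for all states with the given values of }C_0,E_0.
\end{equation}
We show that \eqref{EEP} is false in every dimension, as is the model inequality \cite[(1.2)]{HHMM}. For $d\ge2$ it fails even on small sublevel sets of $\cH$. The reason is that a cold region can store much entropy while producing very little. In spite of this, we obtain two positive results.

The first concerns given potentials. We treat the general bipolar system of \cite[Sect.~5.4]{HHMM}, in which the energy equation is nonlinearly coupled to the carriers. Every weak solution converges exponentially, in every dimension, at a rate independent of the solution (Theorem~\ref{th:conv}). On the torus, and under a mild tail condition in $\R^d$, we obtain the optimal estimate $\cH(t)=O(\exp(-2\Lambda t))$, where $\Lambda$ is the linearized spectral gap (Theorem~\ref{th:sharp}). For \eqref{simple} with constant $k$,
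\[
\Lambda=\min\Big\{4\pi^2,\;k\sqrt{C_0^2+4E_0}\Big\}.
\]
The proof replaces \eqref{EEP} by an estimate with a small defect, which is absorbed by a second functional. The use of a second functional is in the spirit of \cite{Hopf}. Cold regions are controlled by Borell's reverse form \cite{Bor} of Gross's hypercontractivity \cite{Gro}. Following an entropy argument by a linearization to reach the sharp rate is familiar from kinetic theory, see \cite{Mou}.

The second result concerns a potential that solves Poisson's equation. With Shockley--Read--Hall recombination, \eqref{EEP} then holds with a constant that involves no pointwise bounds and no bound on the entropy (Theorem~\ref{th:EEP}). For power-law materials this removes the bounds imposed in \cite{Kni}, under a condition relating the thermal exponent to the dimension. For the constitutive laws of \cite{HHMM} the condition is $d\le4$, and it is necessary.

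Some questions remain open. The prefactors in Theorems~\ref{th:conv} and~\ref{th:sharp} are not explicit, and we do not identify the best rate for mere $L\log L$ data in $\R^d$. In the self-consistent case, as in \cite{Kni}, we do not construct solutions and do not allow doping.

Section~\ref{s:model} sets up the model. Section~\ref{s:given} treats given potentials. Section~\ref{s:self} treats the self-consistent potential and contains the counterexamples. Two auxiliary lemmas are proved in the Appendix.

\section{The bipolar model as a gradient system}\label{s:model}

\subsection{Evolution equations and entropy production}

Let $\Omega=\T^d$ or $\Omega=\R^d$, with $d\ge1$. We make the following assumptions.
\begin{itemize}
\item[(A1)] $V\in C^2(\Omega)$, and $\mathrm d\mu=\exp(-2V)\dx$ is a probability measure that satisfies the logarithmic Sobolev inequality
\begin{equation}\label{LSI}
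\int f\ln\frac f{\int f\dm}\dm\le C_{LS}\int|\nabla\sqrt f|^2\dm .
\end{equation}
\item[(A2)] $W_0,W_1,W_2\in W^{1,\infty}(\Omega)$. We put $a_j=\exp(-W_j)$.
\item[(A3)] The coefficient $k=k(x,z)$, $z\in[0,\infty)^3$, is measurable and bounded. On bounded sets of $z$ it is Lipschitz in $z$ and has a positive lower bound, uniformly in $x$.
\end{itemize}
Assumption (A1) holds on the torus and for bounded perturbations of uniformly convex $V$, see \cite[Ch.~5]{BGL}. It implies Poincar\'e's inequality. Together with Rellich's theorem it implies that $H^1(\mu)\subset L^2(\mu)$ is compact, because \eqref{LSI} gives uniform integrability. The Lipschitz condition in (A3) is needed only for the optimal rate; elsewhere continuity suffices.

We write the physical densities of electrons, holes and energy as $\exp(-2V)z$, where $z=(z_1,z_2,z_3)=(u_1,u_2,e)$, and set
\[
u_0=a_0\sqrt e,\qquad N=u_0+u_1+u_2,\qquad \mathbf U=\frac1N\sum_{j=0}^2u_j\nabla W_j .
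\]
With $\Div_\mu F=\Div F-2\nabla V\cdot F$ and $i=1,2$, the system is
\begin{equation}\label{sys}
\begin{aligned}
\dot u_i&=\Div_\mu J_i+R,& J_i&=\nabla u_i+u_i(\nabla W_i+\mathbf U),\qquad R=k\,(a_1a_2e-u_1u_2),\\
\dot e&=\Div_\mu J_3,& J_3&=\nabla e+2e\,\mathbf U .
\end{aligned}
\end{equation}
Up to a scaling of time and of $k$, this is the model of \cite[Sect.~5.4]{HHMM} with $V_n=V+W_1$ and $V_p=V+W_2$. An electrostatic potential corresponds to $W_1=-W_2=V_{\rm el}$. The two systems analyzed in \cite[Sect.~6]{HHMM} have constant $W_j$.

The entropy density is
\[
S(x,z)=u_0+\sum_{i=1}^2u_i(1-y_i),\qquad y_j=\ln\frac{u_j}{a_j\sqrt e}\quad(\text{so }y_0=0).
\]
Its Hessian in $z$ is negative definite, and $\mathrm DS=(-y_1,-y_2,\beta)$ with the inverse temperature $\beta=N/(2e)$. Put $\mathbf Y=\nabla\ln\sqrt e+\mathbf U$. Direct differentiation gives
\begin{equation}\label{flux}
J_i=u_i(\nabla y_i+\mathbf Y),\qquad J_3=2e\mathbf Y,\qquad
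\nabla\ln\beta=\sum_{i=1}^2\frac{u_i}N\nabla y_i-\mathbf Y,
\end{equation}
which is equivalent to $J=(\mathrm D^2S)^{-1}\nabla(\mathrm DS)$. Hence the entropy production is $\cP=\int\fp\dm$, where
\[
\fp=\sum_{i=1}^2u_i|\nabla y_i|^2+N|\mathbf Y|^2+k\,(u_1u_2-a_1a_2e)\ln\frac{u_1u_2}{a_1a_2e}.
\]
Until Section~\ref{s:self}, $\|\cdot\|_q$ is the norm of $L^q(\mu)$. We use $\LB(s)=s\ln s-s+1$, and $c,C$ denote positive constants that may change from line to line.

\subsection{Steady states and relative entropy}

Fix the conserved quantities
\begin{equation}\label{cons}
\int(u_1-u_2)\dm=C_0\in\R,\qquad\int e\dm=E_0>0 .
\end{equation}
A state with constant $\beta$ and constant $y_1=-y_2=\kappa$ satisfies $2\beta\sqrt e=a_0+a_1\exp(\kappa)+a_2\exp(-\kappa)$. The energy determines $\beta$ in terms of $\kappa$, and the charge then tends to $\pm\infty$ as $\kappa\to\pm\infty$. So some state $z^*$ of this form satisfies \eqref{cons}. It maximizes $\int S\dm$ under \eqref{cons} and is therefore unique. Its components are Lipschitz and bounded between positive constants.

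Let $v=z-z^*$ and
\[
\cH(z)=\int h\dm,\qquad h=S(x,z^*)+\mathrm DS(x,z^*)\cdot v-S(x,z).
\]
Near $z^*$ we have $h\asymp|v|^2$. Everywhere, $h\le C(1+|z|)+\sum_{i=1}^2u_i(\ln_+u_i+\ln_+\frac1e)$. With convexity this gives
\begin{equation}\label{hbound}
c\min\{|v|,|v|^2\}\le h\le C|v|^2\big(1+\ln_+\tfrac1e\big).
\end{equation}
In particular $\|v\|_1\le C(\cH+\sqrt\cH)$ and $\|\sqrt e-\sqrt{e^*}\|_2^2\le C\cH$.

\subsection{The linearized system}

Let $\mathbb A(x)=-\mathrm D^2S(x,z^*)$, $k^*=k(x,z^*)$ and $\eta=\mathbb Av$. Define
\[
Q(v)=\int v\cdot\eta\dm,\qquad
\fa(v)=\int\Big(\nabla\eta:\mathbb A^{-1}\nabla\eta+k^*u_1^*u_2^*(\eta_1+\eta_2)^2\Big)\dm .
\]
The spectral gap is
\begin{equation}\label{gap}
\Lambda=\min_{0\ne v\in X}\frac{\fa(v)}{Q(v)},\qquad
X=\Big\{v\in H^1(\mu)^3:\int(v_1-v_2)\dm=\int v_3\dm=0\Big\}.
\end{equation}
The minimum exists by compactness. If $\fa(v)=0$, then $\eta$ is constant and $\eta_1=-\eta_2$, so $Q(v)=0$ for $v\in X$. Thus $\Lambda>0$.

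If $W_j$ and $k^*$ are constant, the linearized operator is the sum of $-\Div_\mu\nabla$ and a constant matrix of rank one with eigenvalue $k^*(u_1^*+u_2^*)$. With the Poincar\'e gap $\lambda_1$ of $\mu$ we then have
\[
\Lambda=\min\Big\{\lambda_1,\;k^*\sqrt{C_0^2+4a_1a_2E_0}\Big\}.
\]

\section{Global existence and convergence to equilibrium for given potentials}\label{s:given}

\subsection{Global existence of solutions}

A \emph{weak solution} is a nonnegative distributional solution $z\in C([0,\infty);L^1(\mu))^3$ of \eqref{sys} such that $\nabla\sqrt{z_j}\in L^2$ and $R\in L^1$ on $(s,t)\times\Omega$, with respect to $\mathrm dt\,\mathrm d\mu$, whenever $0<s<t<\infty$.

The fluxes are then integrable, so spatial cutoffs $\chi\to1$ with $\|\nabla\chi\|_\infty\to0$ can be removed from bounded test functions. In particular, the quantities \eqref{cons} are conserved. We always assume $E_0>0$. Differential inequalities are meant in integrated form.

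\begin{lemma}\label{l:reg}
In $(0,\infty)\times\Omega$, weak solutions are continuous, positive, and locally of class $L^2_tH^1_x$. Their local suprema are controlled by their $L^1$ norms.
\end{lemma}

\begin{proof}
The field $\mathbf U$ is bounded and $R\le Ce$. For a space-time cutoff $\chi$ we therefore have $(\partial_t-\Delta)(\chi z_j)\le\Div F+F_0$ with $|F|+|F_0|\le C|z|$. Convolution with the heat kernel improves $L^r_{\rm loc}$ to $L^{r'}_{\rm loc}$ whenever $1/r-1/r'<1/(d+2)$. After finitely many steps $z$, and hence $R$, is locally bounded.

Each equation is now linear with locally bounded coefficients. Interior regularity and the weak Harnack inequality \cite[Ch.~VI]{Lie} give the remaining claims: $e>0$ because $E_0>0$, and then $u_i>0$ because its source $ka_1a_2e$ is positive.
\end{proof}

\begin{proposition}[Global existence]\label{p:ex}
A weak solution exists for every nonnegative datum $z^0\in L\log L(\mu)^3$. If $\Omega=\T^d$, then $z^0\in L^1(\mu)^3$ suffices.
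\end{proposition}

\begin{proof}
Replace $z^0_j$ by $\min\{z^0_j,l\}$ and $k$ by $k_l=k/(1+|R|/l)$, and evaluate the nonlinearities at the positive part of $z$. They are then continuous and grow at most linearly, so the Leray--Schauder theorem gives a solution in $L^2(0,T;H^1(\mu))^3$. Testing with the negative parts shows that it is nonnegative. The masses grow at most linearly, uniformly in $l$.

Test with $\ln z_j$ and use
\begin{equation}\label{Rlog}
R\ln u_i\le C(1+u_1+u_2+e\ln_+e).
\end{equation}
This bounds $\nabla\sqrt{z_j}$ in $L^2((s,T)\times\Omega)$ in terms of the $L\log L$ norm of $z(s)$. On the torus that norm is bounded for every $s>0$ by the proof of Lemma~\ref{l:reg}.

Next choose a convex superlinear $\varphi$ with $\varphi(0)=\varphi'(0)=0$, $s\varphi''(s)\le1$ and $\varphi(z^0_j)\in L^1$. Then $e\varphi'(u)\le\varphi(e)+u$. Testing with $\varphi'(z_j)$ bounds $\sup_{t\le T}\int\varphi(z_j)\dm$ and $\int_0^T\!\int k_lu_1u_2\varphi'(u_i)\dm\,\mathrm dt$. So the densities and the reaction terms are uniformly integrable up to $t=0$.

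The Aubin--Lions lemma gives a subsequence that converges almost everywhere, and Vitali's theorem allows passage to the limit. The local Duhamel formula shows that the limit is continuous in time with values in $L^1_{\rm loc}$. Uniform integrability extends this to $L^1(\mu)$.
\end{proof}

\subsection{Energy bounds and the entropy inequality}

\begin{lemma}\label{l:bounds}
For every weak solution there are $t_1,B<\infty$ such that $z(t_1)\in L\log L(\mu)^3$, $\cH(t_1)<\infty$ and, for $t_1\le s\le t$,
\begin{gather}
\cH(t)+\int_s^t\cP\,\mathrm d\tau\le\cH(s),\label{EI}\\
\int\big(u_1+u_2+e\ln_+e+1/e\big)(t)\dm\le B.\label{B}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{LSI}, $z(t)\in L\log L$ for almost every $t$. Testing the energy equation with truncations of $\ln e$ gives
\[
\ddt\int e\ln e\dm\le-2\int|\nabla\sqrt e|^2\dm+CE_0 .
\]
By \eqref{LSI} again, $\int e\ln e\dm$ is bounded for large $t$. Thus $e(t)$ is uniformly integrable with mass $E_0$, and so $\int\sqrt e\dm\ge c$. Lemma~\ref{l:hyp}(b), applied to $e+\epsilon$ with $\epsilon\to0$, now bounds $\int e^{-1}\dm$ for all $t$ beyond some $t_1$. We choose $t_1$ with $z(t_1)\in L\log L$. Then $\cH(t_1)<\infty$, because
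\begin{equation}\label{young}
u\ln_+(1/e)\le\LB(u)+1/e .
\end{equation}
Testing with $(e+\epsilon)^{-2}$ shows that $\nabla e^{-1/2}\in L^2((t_1,t)\times\Omega)$.

We prove \eqref{EI} with a logarithmic cutoff, as in \cite{Fis}. Put
\[
M=u_1+u_2+e+1/e\ge2,\qquad
\Gamma=M+|R|+\sum_j|\nabla\sqrt{z_j}|^2+|\nabla e^{-1/2}|^2 .
\]
The function $\Gamma$ is integrable on $(s,t)\times\Omega$. By Lemma~\ref{l:reg} the chain rule is valid locally. It gives $\dot h=\Div_\mu\mathbf j-\fp$ with $\mathbf j=\sum_j\partial_{z_j}h\,J_j$, and $\dot M=\Div_\mu\mathbf m+m_0$, where
\begin{gather*}
|\mathbf m|+|\nabla M|\le C\sqrt{M\Gamma},\qquad |m_0|\le C\Gamma,\\
h\le CM\ln M,\qquad |\mathbf j|+|\nabla h|\le C\sqrt M\,\ln M\,(\sqrt\fp+\sqrt\Gamma).
\end{gather*}
The last bound uses $\sqrt{u_i}\,|y_i|\le C\sqrt M\ln M$ and $\beta J_3=N\mathbf Y$.

For $L\ge1$ let $\zeta(M)\in[0,1]$ equal $1$ for $\ln M\le L$ and $0$ for $\ln M\ge2L$, with $M|\zeta'|+M^2|\zeta''|\le C/\ln M$. Let $\chi$ be a spatial cutoff with $|\nabla\chi|\le1$. Integration by parts and Young's inequality give
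\[
\ddt\int\chi^2\zeta^2h\dm+(1-\delta)\int\chi^2\zeta^2\fp\dm
\le C_\delta\int\big(\mathbf 1_{\{\ln M\ge L\}}+C_L|\nabla\chi|\big)\Gamma\dm .
\]
Integrate in time, and let first $\chi\to1$, then $L\to\infty$, and then $\delta\to0$. This proves \eqref{EI}. By \eqref{hbound} it also bounds the masses of $u_1$ and $u_2$, which completes \eqref{B}.
\end{proof}

\subsection{Convergence to equilibrium}

Our substitute for \eqref{EEP} estimates the truncated distance
\[
\cA(z)=\int\min\{1,|v|^2\}\dm .
\]

\begin{proposition}[Entropy-production estimate with a defect]\label{p:defect}
For all $B,\delta>0$ there is $C$ such that every positive state $z\in C(\Omega)^3\cap H^1_{\rm loc}(\Omega)^3$ satisfying \eqref{cons} and \eqref{B} obeys
\[
\cA(z)\le C\,\cP(z)+\delta\int\LB(e/e^*)\dm .
\]
\end{proposition}

\begin{proof}
We use coordinates that depend only on the intensive variables. Define $\xi\in(0,\infty)^3$ by
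\[
\xi_j^2=\frac{\exp(y_j)}{2\beta}\sum_{l=0}^2\exp(y_l),\qquad j=0,1,2 .
\]
Since $2\beta\sqrt e=\sum_la_l\exp(y_l)$, the state is recovered from
\begin{equation}\label{xi}
u_j=a_j\,\alpha\,\xi_j^2,\qquad\sqrt e=\alpha\,\xi_0^2,\qquad
\alpha=\alpha(x,\xi)=|\xi|^{-2}\sum_la_l\xi_l^2 .
\end{equation}
The factor $\alpha$ lies between positive constants. The map $\xi\mapsto(\sqrt{u_j})_{j=0}^2$ is homogeneous of degree one and Lipschitz on $[0,\infty)^3$, uniformly in $x$. The equilibrium corresponds to a constant vector $\xi^*$.

We have $2\nabla\ln\xi_j=\nabla y_j-\nabla\ln\beta+|\xi|^{-2}\sum_l\xi_l^2\nabla y_l$. With \eqref{flux} and $\xi_j^2\asymp u_j$ this gives $|\nabla\xi|^2\le C\fp$. Put $\bar\xi=\int\xi\dm$. Poincar\'e's inequality and \eqref{B} yield
\begin{equation}\label{poinc}
\|\xi-\bar\xi\|_2^2\le C\cP,\qquad|\bar\xi|\le\|\xi\|_2\le C .
\end{equation}

It remains to locate $\bar\xi$. Let $\bar z(x)$ be the state obtained by inserting $\bar\xi$ into \eqref{xi}, and define
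\[
\Psi(\bar\xi)=\Big(\int(\bar u_1-\bar u_2)\dm,\ \int\bar e\dm,\ \bar\xi_1\bar\xi_2-\bar\xi_0^2\Big).
\]
This map is continuous on $[0,\infty)^3$ and smooth in the interior. If $\Psi(\bar\xi)=(C_0,E_0,0)$, then all $\bar\xi_j$ are positive, and $\bar z$ has constant $\beta$ and constant $y_1=-y_2$. Hence $\bar\xi=\xi^*$.

Moreover, $\mathrm D\Psi(\xi^*)$ is invertible. Indeed, a vector in its kernel induces a variation $v\in X$ for which $\eta=\mathbb Av$ is constant and $\eta_1=-\eta_2$. Then $Q(v)=0$, so the vector vanishes. These two facts imply
\begin{equation}\label{inv}
|\bar\xi-\xi^*|\le C\,|\Psi(\bar\xi)-(C_0,E_0,0)|\quad\text{on bounded subsets of }[0,\infty)^3 .
\end{equation}

We estimate the three components on the right. For the charge, \eqref{poinc} and the Cauchy--Schwarz inequality give $\|u_i-\bar u_i\|_1\le C\sqrt\cP$. For the energy, $\bar e$ is bounded, so for large $L$
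\[
|e-\bar e|\le C_L|\xi-\bar\xi|+e\mathbf 1_{\{e>L\}}\le C_L|\xi-\bar\xi|+\frac C{\ln L}\LB(e/e^*).
\]
For the third component choose $L_0=L_0(B)$ with $\mu(|\xi|\le L_0)\ge\frac12$. On this set $k\ge c$, and $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$ shows that $\fp\ge c(\xi_1\xi_2-\xi_0^2)^2$. Integration over the set and \eqref{poinc} give $|\bar\xi_1\bar\xi_2-\bar\xi_0^2|\le C\sqrt\cP$.

Since $\int\LB(e/e^*)\dm$ is bounded by \eqref{B}, estimate \eqref{inv} becomes
\[
|\bar\xi-\xi^*|^2\le C_L\cP+\frac C{(\ln L)^2}\int\LB(e/e^*)\dm .
\]
Finally $\cA\le C\|\xi-\xi^*\|_2^2$, and the claim follows for large $L$.
\end{proof}

\begin{theorem}[Exponential convergence to equilibrium]\label{th:conv}
Assume {\rm(A1)--(A3)}, let $d\ge1$, and fix $C_0\in\R$ and $E_0>0$. There is $\Lambda_0>0$ such that every weak solution with \eqref{cons} satisfies
\[
\cH(z(t))+\|z(t)-z^*\|_1^2+\|\sqrt{e(t)}-\sqrt{e^*}\|_2^2=O\big(\exp(-2\Lambda_0t)\big)\quad\text{as }t\to\infty .
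\]
\end{theorem}

\begin{proof}
Let $t\ge t_1$. Put $g_j=z_j/z_j^*$ for $j=1,2,3$ and $g_4=1/g_3$. For $A\ge1$ define
\begin{gather*}
\cK=\int\Big(u_1^*\LB(g_1)+u_2^*\LB(g_2)+Ae^*\LB(g_3)+e^*(g_3+g_4-2)\Big)\dm,\\
\cL_j=\int\LB(g_j)\dm,\qquad\cL=\sum_{j=1}^4\cL_j,\qquad I_j=\int|\nabla\sqrt{g_j}|^2\dm .
\end{gather*}
The bounds on $h$ preceding \eqref{hbound}, together with \eqref{young}, give
\begin{equation}\label{KL}
\cH+\cK\le C_A\cL .
\end{equation}

The fluxes vanish at $z^*$. Hence $J_j=z_j^*(\nabla g_j+g_j\mathbf c_j)$ with $\mathbf c_1=\mathbf c_2=\frac12\mathbf c_3=\mathbf U-\mathbf U^*$, and $|\mathbf c_j|\le C\min\{1,|v|\}$. By convexity of $\LB$,
\[
R\ln(g_1g_2)=ku_1^*u_2^*(g_3-g_1g_2)\ln(g_1g_2)\le C\LB(g_3).
\]
Test the equations with $\ln g_1$, $\ln g_2$ and $A\ln g_3+1-g_3^{-2}$. This is justified by truncation, the argument for \eqref{Rlog}, and Fatou's lemma. Young's inequality gives
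\[
\dot\cK\le-c\,(I_1+I_2+AI_3+I_4)+C\cL_3+C_A\sum_{j=1}^4\int g_j\min\{1,|v|^2\}\dm ,
\]
with $c$ and $C$ independent of $A$. Since $s\le\delta\LB(s)+C_\delta$, the last sum is at most $\delta\cL+C_\delta\cA$.

The means $\bar g_j=\int g_j\dm$ are bounded by \eqref{B}. Thus
\[
\LB(\bar g_j)\le(\bar g_j-1)^2\le C\int(\sqrt{g_j}-1)^2\dm\le\delta\cL+C_\delta\cA ,
\]
while \eqref{LSI} reads $\cL_j\le C_{LS}I_j+\LB(\bar g_j)$. We first take $A$ large to absorb $C\cL_3$, and then $\delta$ small. The result is $\dot\cK\le-2c_1\cL+C\cA$ for some $c_1>0$. Proposition~\ref{p:defect} turns this into
\[
\dot\cK\le-c_1\cL+C_1\cP .
\]
By \eqref{EI} and \eqref{KL}, the functional $\mathcal F=\cK+C_1\cH$ satisfies $\dot{\mathcal F}\le-c_2\mathcal F$, and so it decays exponentially.

The constant $c_2$ depends on the solution only through $B$. Eventually $\cK\le1$, and from then on \eqref{B} holds with a constant independent of the solution. Repeating the argument with that constant gives a common rate $2\Lambda_0$. The estimates for the norms follow from \eqref{hbound}.
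\end{proof}

\subsection{The optimal rate}

\begin{lemma}\label{l:diff}
Let $1<r\le q<\infty$. There is $T\ge0$, with $T=0$ if $q=r$, such that every weak solution satisfies
\[
\|v(t+s)\|_q\le C(s)\|v(t)\|_r\qquad\text{for }t\ge0,\ s\ge T .
\]
The function $C(s)$ is locally bounded and independent of the solution.
\end{lemma}

\begin{proof}
Write $J=\nabla v+\mathbf G$. The term $\mathbf G=\mathbf G(x,z)$ vanishes at $z^*$, is smooth in $z$ nearby, and grows at most linearly. So $|\mathbf G|\le C|v|$. Furthermore,
\begin{equation}\label{Rexp}
R=k\,(a_1a_2v_3-u_2^*v_1-u_1^*v_2-v_1v_2).
\end{equation}
If $v_1,v_2\ge0$, then $-(v_1+v_2)v_1v_2\le0$. Otherwise one of them is negative, hence bounded, and $|v_1v_2|\le C|v|$. In both cases $(v_1+v_2)R\le C|v|^2$.

The Hessian of $f=(|v|^2+\epsilon^2)^{1/2}$ with respect to $v$ lies between $0$ and $f^{-1}\mathrm{Id}$. The chain rule and Young's inequality therefore give $\dot f\le\Div_\mu(\nabla f+f\mathbf c)+Cf$ with $|\mathbf c|\le C$, uniformly in $\epsilon$. Apply Lemma~\ref{l:hyp}(a) and let $\epsilon\to0$.
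\end{proof}

\begin{theorem}[Convergence at the optimal rate]\label{th:sharp}
Assume {\rm(A1)--(A3)}, let $d\ge1$, and let $\Lambda$ be given by \eqref{gap}. Let $z$ be a weak solution with \eqref{cons}. If $\Omega=\R^d$, suppose that $z(t_0)\in L^r(\mu)^3$ for some $r>1$ and $t_0\ge0$. Then, for every $q\in[1,\infty)$,
\[
\cH(z(t))+\|z(t)-z^*\|_q^2=O\big(\exp(-2\Lambda t)\big)\quad\text{as }t\to\infty .
\]
Conversely, there are solutions with bounded, uniformly positive data for which both $\cH(z(t))$ and $\|z(t)-z^*\|_1^2$ are at least $c\exp(-2\Lambda t)$ for all $t\ge0$.
\end{theorem}

\begin{proof}
On the torus the $L^r$ condition holds automatically by the Sobolev embedding for $\sqrt{z_j}$. By Lemma~\ref{l:diff}, $v(t)\in L^4$ for large $t$, and with a fixed $T>0$
\[
\|v(t+T)\|_4\le C\|v(t)\|_2\le C\|v(t)\|_1^{1/3}\|v(t)\|_4^{2/3}.
\]
Since $\|v\|_1\to0$, iteration shows that $\|v\|_4$ becomes arbitrarily small. After a shift of time we may assume that $\epsilon=\|v(0)\|_4$ is small. Testing with $\chi^2v$ shows that $v\in L^2(0,t;H^1(\mu))^3$ for every $t$.

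Linearizing $J=(\mathrm D^2S)^{-1}\nabla(\mathrm DS)$ at $z^*$ gives $\mathbb A^{-1}\nabla\eta$. The remainder contains no derivatives of $v$, because $J=\nabla v+\mathbf G(x,z)$. With \eqref{Rexp} and (A3) we find, for all values of $z$,
\begin{equation}\label{lin}
|J-\mathbb A^{-1}\nabla\eta|+|R+k^*u_1^*u_2^*(\eta_1+\eta_2)|\le C|v|^2 .
\end{equation}
On $X$ we have $\|\eta\|_{H^1(\mu)}^2\le C\fa(v)$. Testing with $\eta$ therefore gives, for $0<\delta\le1$,
\[
\dot Q\le-2\fa+C\|v\|_4^2\sqrt\fa\le-(2-\delta)\Lambda Q+C\delta^{-1}\|v\|_4^4 .
\]

Let $Z(t)=\sup_{s\le t}\exp(2\Lambda s)Q(v(s))$. Lemma~\ref{l:diff} gives $\|v(t)\|_4^2\le C(\epsilon^2+Z(t))\exp(-2\Lambda t)$. With $\delta=\exp(-\Lambda t)$ we obtain
\[
\ddt\big(\exp(2\Lambda t)Q\big)\le\exp(-\Lambda t)\Big(\Lambda\exp(2\Lambda t)Q+C(\epsilon^2+Z)^2\Big).
\]
Gronwall's lemma yields $Z\le C\epsilon^2+C(\epsilon^2+Z)^2$. For small $\epsilon$, continuity of $Z$ implies $Z\le C\epsilon^2$. Hence
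\begin{equation}\label{local}
\|v(t)\|_4\le C\epsilon\exp(-\Lambda t).
\end{equation}
Lemma~\ref{l:diff} extends this decay to every finite $q$. By \eqref{hbound} and \eqref{B}, also $\cH\le C\|v\|_4^2$ for large $t$.

For the converse, let $\phi$ be a minimizer in \eqref{gap}. Choose a bounded $\tilde\phi\in X$ with $\int\tilde\phi\cdot\mathbb A\phi\dm=1$, and start from $z^*+\epsilon\tilde\phi$ with $\epsilon$ small. By \eqref{lin} and the Euler--Lagrange equation for $\phi$, the function $\ell=\int v\cdot\mathbb A\phi\dm$ satisfies $|\dot\ell+\Lambda\ell|\le C\|v\|_4^2$. Then \eqref{local} gives $\exp(\Lambda t)\ell(t)\ge\epsilon-C\epsilon^2>0$, so $\|v\|_2\ge c\exp(-\Lambda t)$. The lower bounds follow from $\|v\|_1\ge\|v\|_2^3/\|v\|_4^2$ and \eqref{hbound}.
\end{proof}

\begin{remark}
In $\R^d$ a condition on the tails is unavoidable: finiteness of $\cH$ cannot replace $L\log L$. Let $\mu$ be the standard Gaussian measure, $W_j=0$ and $E_0=1$. The datum $(\sqrt{e^0},\sqrt{e^0},e^0)$ has finite entropy for every probability density $e^0$. The measure $e(t)\mu$ is the law of $\exp(-t)X_0+\sqrt{1-\exp(-2t)}\,X_1$, with independent $X_0\sim e^0\mu$ and $X_1\sim\mu$. Therefore
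\[
\|e(t)-1\|_1\ge\tfrac12\mathbb P\big(|X_0|>t\exp t\big)-\mathbb P(|X_1|>t).
\]
The right-hand side is of order $1/t$ if $\mathbb P(|X_0|>r)\sim1/\ln r$.
\end{remark}

\section{The case of a self-consistent potential}\label{s:self}

\subsection{Steady state, relative entropy and entropy production}

Now let $\Omega$ be the torus or a bounded Lipschitz domain, with $|\Omega|=1$. All norms refer to Lebesgue measure. We take
\[
\hat s(e)=s_0e^\sigma,\qquad w(e)=w_0\tilde e^{\,b},\qquad\tilde e=e_\circ+e,
\]
where $s_0,w_0>0$, $\sigma,b\in(0,1)$ and $e_\circ\ge0$. The entropy density is
\[
S=s(e)-w\LB(n/w)-w\LB(p/w),\qquad s=\hat s+2w .
\]
The choice $\sigma=b=\frac12$, $e_\circ=0$, $w_0=1$ is that of \cite{HHMM}, whereas \cite{FHKM,Hopf,Kni} assume $w(0)>0$.

Put $\rho=p-n$ and $m=p+n$. The potential $\psi\in H^1(\Omega)$ has mean zero and solves $-\Div(\varepsilon\nabla\psi)=\rho$ with periodic or homogeneous Neumann conditions. The permittivity is measurable and satisfies $0<\underline\varepsilon\le\varepsilon\le\bar\varepsilon$.

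We call a nonnegative state \emph{admissible} if $\sqrt n,\sqrt p,e,1/e\in H^1\cap L^\infty$ and
\[
\int\rho\dx=0,\qquad\int e\dx+\cE=E_0,\qquad\text{where }\cE=\frac12\int\varepsilon|\nabla\psi|^2\dx .
\]
The regularity serves only to justify the computations, and no constant will depend on these norms. The equilibrium is $(w(E_0),w(E_0),E_0)$, and the relative entropy $\cH=s(E_0)-\int S\dx$ equals
\begin{equation}\label{Hself}
\cH=\int\Big(w\LB\big(\tfrac nw\big)+w\LB\big(\tfrac pw\big)+s(E_0)+s'(E_0)(e-E_0)-s(e)\Big)\dx+s'(E_0)\cE .
\end{equation}

Define
\[
g=\frac{w'}w=\frac b{\tilde e},\qquad\beta=\hat s'+mg,\qquad
\gamma=-\hat s''-m\frac{w''}w=(1-\sigma)\frac{\hat s'}e+(1-b)\frac{mg}{\tilde e}.
\]
For the mobility $(-\mathrm D^2S)^{-1}$ and the reaction $k(w^2-np)$, the entropy production is, see \cite[Sect.~1.2]{Kni},
\[
\cP=\int\Big(\fp_0+k\,(np-w^2)\ln\frac{np}{w^2}\Big)\dx,\qquad\fp_0=|F_n|^2+|F_p|^2+\gamma|F_e|^2,
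\]
where
\begin{gather*}
F_n=2\nabla\sqrt n-\sqrt n\,(g\nabla e+\beta\nabla\psi),\qquad
F_p=2\nabla\sqrt p-\sqrt p\,(g\nabla e-\beta\nabla\psi),\\
F_e=\nabla e+\gamma^{-1}\beta g\rho\nabla\psi .
\end{gather*}
In place of (A3) we assume
\begin{equation}\label{SRH}
k\ge\frac{k_0}{w+n+p}\qquad\text{with }k_0>0 .
\end{equation}
This covers the Shockley--Read--Hall coefficient $[\tau_p(n+w)+\tau_n(p+w)]^{-1}$. If $e_\circ>0$, it also covers every $k$ with a positive lower bound.

\subsection{Convergence to equilibrium}

The key point is that $\cP$ controls the charge density. Let $\omega=\min\{\beta,\hat s'(e_\circ)\}$, with the convention $\hat s'(0)=\infty$. Then
\begin{equation}\label{omega}
\omega\ge\hat s'(\tilde e)=s_0\sigma\tilde e^{\,\sigma-1}.
\end{equation}

\begin{lemma}\label{l:charge}
In every dimension, admissible states satisfy
\[
\int\omega\rho^2\dx+\int|\nabla\tilde e^{\,\sigma/2}|^2\dx\le C\int\fp_0\dx,
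\]
where $C$ depends only on $s_0,\sigma,b,\underline\varepsilon,\bar\varepsilon$.
\end{lemma}

\begin{proof}
Put $\Sigma=m+\rho^2g^2/\gamma$. Solving the definitions of $F_n,F_p,F_e$ for the gradients gives
\begin{align*}
\nabla\rho+\beta\Sigma\nabla\psi&=\sqrt p\,F_p-\sqrt n\,F_n+\rho gF_e,\\
\nabla\beta&=g(\sqrt p\,F_p+\sqrt n\,F_n)-\gamma F_e .
\end{align*}
Since $\gamma+mg^2\le\beta/e$, the Cauchy--Schwarz inequality yields
\[
|\nabla\rho+\beta\Sigma\nabla\psi|^2\le\Sigma\fp_0,\qquad|\nabla\beta|^2\le\frac\beta e\,\fp_0 .
\]

Almost everywhere on $\{\nabla\omega\ne0\}$ we have $\omega=\beta<\hat s'(e_\circ)$. There $e>e_\circ$, and hence $m\le\beta/g\le2\beta e/b$. As $\rho^2\le m\Sigma$, it follows that $\rho^2|\nabla\omega|^2\le(2/b)\,\omega\beta\Sigma\fp_0$. With $A=1+\sqrt{2/b}$ we obtain
\[
|\nabla(\omega\rho)+\omega\beta\Sigma\nabla\psi|\le A\sqrt{\omega\beta\Sigma\fp_0}.
\]
Test Poisson's equation with $\omega\rho\in H^1$ and apply Young's inequality. This gives
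\[
\int\omega\rho^2\dx+\frac12\int\varepsilon\,\omega\beta\Sigma|\nabla\psi|^2\dx\le\frac{A^2\bar\varepsilon}2\int\fp_0\dx .
\]
Finally, $\gamma\ge\min\{1-\sigma,1-b\}\,\beta/\tilde e$. With \eqref{omega} and the definition of $F_e$ we conclude that
\[
c\,\tilde e^{\,\sigma-2}|\nabla e|^2\le\frac{\omega\gamma}\beta|\nabla e|^2\le2\fp_0+2\omega\beta\Sigma|\nabla\psi|^2 .\qedhere
\]
\end{proof}

\begin{theorem}[Entropy entropy-production estimate without bounds]\label{th:EEP}
Assume \eqref{SRH} and $d(1-\sigma)\le2$. There is $K$, depending only on $\Omega$, $E_0$ and the material constants, such that
\[
\cH\le K\cP\qquad\text{for all admissible states.}
\]
Consequently, every trajectory that is admissible at almost all times and satisfies the entropy inequality \eqref{EI} for $0\le s\le t$ obeys $\cH(t)\le\cH(0)\exp(-t/K)$.
\end{theorem}

\begin{proof}
Let $r=2/\sigma>2$. The condition on $d$ gives the Sobolev inequality $\|f-\bar f\|_r\le C\|\nabla f\|_2$, where $\bar f=\int f\dx$. We estimate the parts of \eqref{Hself} in turn.

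\emph{The field energy.} By \eqref{omega} and H\"older's inequality,
\[
\int\frac{\psi^2}\omega\dx\le C\|\tilde e\|_1^{1-\sigma}\|\psi\|_r^2\le C\cE .
\]
With Lemma~\ref{l:charge} we get $2\cE=\int\rho\psi\dx\le C\sqrt{\cP\cE}$. Thus $\cE\le C\cP$.

\emph{The thermal part.} Put $f=(\tilde e/(e_\circ+E_0))^{\sigma/2}$. Then $\|f\|_r^r=1-\cE/(e_\circ+E_0)\le1$, so
\[
(1-\|f\|_r)^2\le1-\|f\|_r^r\le C\cP .
\]
Since $|\bar f-\|f\|_r|\le\|f-\bar f\|_r$, Lemma~\ref{l:charge} gives
\[
\|f-1\|_r\le2\|f-\bar f\|_r+1-\|f\|_r\le C\sqrt\cP .
\]
Also $\|f-1\|_r\le2$. Therefore $\Theta=(f-1)^2+|f-1|^r$ satisfies $\int\Theta\dx\le C\cP$. The function $\Theta$ is comparable to $(e-E_0)^2$ for $e\in[E_0/2,2E_0]$, and to $1+e$ otherwise. Hence $s(E_0)+s'(E_0)(e-E_0)-s(e)\le C\Theta$.

\emph{The carriers.} By Lemma~\ref{l:elem} and \eqref{SRH},
\[
w\LB\big(\tfrac nw\big)+w\LB\big(\tfrac pw\big)\le Ck\,(np-w^2)\ln\frac{np}{w^2}+Cw\LB\big(1+\tfrac{|\rho|}w\big).
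\]
It remains to show that $w\LB(1+|\rho|/w)\le C(\omega\rho^2+\Theta)$. For $e\in[E_0/2,2E_0]$ this follows from $\LB(1+x)\le x^2$. For other $e$ we use $\LB(1+x)\le x\ln(1+x)\le x^{1+\nu}/\nu$ with $0<\nu<1$. Young's inequality and \eqref{omega} give
\[
|\rho|^{1+\nu}w^{-\nu}\le\omega\rho^2+C\tilde e^{\,\vartheta},\qquad
\vartheta=\frac{(1-\sigma)(1+\nu)-2b\nu}{1-\nu}.
\]
For small $\nu$ we have $\vartheta\in(0,1)$, and so $\tilde e^{\,\vartheta}\le C(1+e)\le C\Theta$.

This proves $\cH\le K\cP$. The decay estimate follows from Gronwall's lemma.
\end{proof}

\subsection{Three counterexamples}

For the constitutive laws of \cite{HHMM}, none of the three ingredients of Theorem~\ref{th:EEP} can be dropped. By the \emph{field-free} functionals we mean those obtained by setting $\psi=0$ in all formulas. They belong to system \eqref{simple} with $C_0=0$.

\begin{proposition}[Failure of the unrestricted estimate]\label{p:counter}
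Let $\Omega=\T^d$, $w=\sqrt e$ and $\hat s=s_0\sqrt e$. The infimum of $\cP/\cH$ over admissible states is zero in each of the following cases:
\begin{itemize}
\item[(a)] for the field-free functionals, with any $k$ and any $d$;
\item[(b)] with or without field, for bounded $k$ and any $d$;
\item[(c)] with or without field, for any $k$ and $d\ge5$.
\end{itemize}
If $d\ge2$, this remains true under any constraint $\cH\le H_0$ with $H_0>0$.
\end{proposition}

\begin{proof}
\emph{Cold spots.} Fix a small ball $D$. Let $\phi\ge0$ be Lipschitz, zero on $D$ and not identically zero. Let $\chi$ be Lipschitz, supported in $D$ and odd about its center. For small $\tau>0$ put
\[
\ell=\ln(1/\tau),\qquad\chi_\tau=\ell^{-1/2}\chi,\qquad e=(\tau+A_\tau\phi)^4,
\]
where $A_\tau$ is chosen so that $\int e\dx=E_0$. Then $A_\tau\to A=E_0^{1/4}/\|\phi\|_4$ as $\tau\to0$. Outside $D$ let $n=p=\sqrt e$. In $D$ define $n$ and $p$ by
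\[
\text{(a)}\quad\sqrt n-\sqrt p=\chi_\tau,\quad np=e;\qquad\qquad
\text{(b)}\quad\sqrt n=\sqrt p=\tau+|\chi_\tau| .
\]
The total charge vanishes in both cases, and in case (b) the state generates no field.

Outside $D$ the production density is $4(s_0+2)A_\tau^2|\nabla\phi|^2$. In $D$ the energy is constant, so $\fp_0=4|\nabla\sqrt n|^2+4|\nabla\sqrt p|^2=O(1/\ell)$. The reactive production vanishes in case (a) and is $O(\ell^{-2}\cdot\ell)$ in case (b). On the other hand, $\ln(1/w)=2\ell$ in $D$. As $\tau\to0$ we therefore find
\[
\cP\to4(s_0+2)A^2\|\nabla\phi\|_2^2,\qquad
\cH\to j\|\chi\|_2^2+(s_0+2)\big(\sqrt{E_0}-A^2\|\phi\|_2^2\big),
\]
with $j=2$ in case (a) and $j=4$ in case (b). Since $\|\chi\|_2$ is arbitrary, the infimum is zero.

For $d\ge2$ points have zero capacity. We can then shrink $D$ and let $\phi\to1$ in $H^1$ with $0\le\phi\le1$, while keeping $j\|\chi\|_2^2=H_0/2$. This gives $\cP\to0$ and $\cH\to H_0/2$.

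\emph{Hot spots.} For (c) take $n=p=\sqrt e$ and $e^{1/4}=a+A_\tau\tau^{-d/4}\chi(x/\tau)$. Here $\chi\ge0$ is a bump function, $0<a<E_0^{1/4}$, and the bounded factor $A_\tau$ fixes the energy. Then $\cP=O(\tau^{d/2-2})\to0$, while $\cH\to(s_0+2)(\sqrt{E_0}-a^2)$. This limit is positive and can be made smaller than $H_0$.
\end{proof}

\begin{remark}
The construction in (b) also disproves \cite[(1.2)]{HHMM}. That inequality concerns one species with $w=e^{1/\nu}$ and reaction $e-u^\nu$, where $\nu>1$. Take $e=(\tau+A_\tau\phi)^{2\nu}$ and $u=(\tau+A_\tau\phi+|\chi_\tau|)^2$. The reactive production is $O(\ell^{1-\nu})$, and the diffusive production has a finite limit independent of $\chi$. However, $\liminf\cH\ge2\|\chi\|_2^2$.
\end{remark}

\appendix
\section{Appendix}

The first lemma is the argument of Gross \cite{Gro}, and its reverse version, in the presence of a bounded drift. We write $\|f\|_q=(\int f^q\dm)^{1/q}$ also for $q<1$.

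\begin{lemma}\label{l:hyp}
Assume {\rm(A1)} and $|\mathbf c|\le B$. Let $f\in C([0,\infty);L^1(\mu))$ satisfy $\inf f>0$. For positive times let $f$ be locally bounded, with $\nabla\sqrt f\in L^2_{\rm loc}((0,\infty);L^2(\mu))$.
\begin{itemize}
\item[(a)] If $\dot f\le\Div_\mu(\nabla f+f\mathbf c)+Bf$ and $r>1$, then $\|f(t)\|_{q(t)}\le C\|f(0)\|_r$, where $q(t)=1+(r-1)\exp(2t/C_{LS})$.
\item[(b)] If $\dot f=\Div_\mu(\nabla f+f\mathbf c)$, then $\|f(t)\|_{-1}\ge c\|f(0)\|_{1/2}$ for $t=C_{LS}\ln2$.
\end{itemize}
The constants depend only on $B$, $C_{LS}$, $r$ and an upper bound for $t$.
\end{lemma}

\begin{proof}
Let $f$ solve the equation in (b), and let $\dot q=2(q-1)/C_{LS}$ with $q\ne0,1$. Put $\pi=f^q\mu/\int f^q\dm$ and $I=\int|\nabla\ln f|^2\,\mathrm d\pi$. Differentiation gives
\[
\frac1{q-1}\ddt\ln\|f\|_q=\frac2{C_{LS}\,q^2}\int\ln\frac{\mathrm d\pi}{\mathrm d\mu}\,\mathrm d\pi-I-\int\mathbf c\cdot\nabla\ln f\,\mathrm d\pi .
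\]
By \eqref{LSI} the right-hand side is at most $-I/2+B\sqrt I\le B^2/2$.

For $q<1$ the computation is legitimate because $f^{q-1}$ is bounded. Start at $q=\frac12$ and integrate until $q=-1$, using the continuity of $\|f\|_q$ at $q=0$. This proves (b).

In (a), the factor $\exp(-Bt)$ removes the last term. Let $f_L$ be the variational $L^2(\mu)$ solution of the resulting equation with datum $\min\{f(0),L\}$. Testing with truncated powers shows that $f_L$ lies in every $L^q(\mu)$, $q<\infty$. So the computation applies to $f_L$ and gives $\|f_L(t)\|_{q(t)}\le C\|f(0)\|_r$. Since all fluxes are integrable, Kato's inequality shows that $\int(f-f_L)_+\dm$ is nonincreasing. It tends to zero as $L\to\infty$, and Fatou's lemma gives (a).
\end{proof}

\begin{lemma}\label{l:elem}
There is a numerical constant $C$ such that, for all $x,y\ge0$,
\[
\LB(x)+\LB(y)\le C\Big(\frac{(xy-1)\ln(xy)}{1+x+y}+\LB(1+|x-y|)\Big).
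\]
\end{lemma}

\begin{proof}
Near $(1,1)$ both sides are comparable to $(x-1)^2+(y-1)^2$. The bracket is lower semicontinuous and vanishes only at $(1,1)$, so the inequality holds on bounded sets.

Now let $x\ge y$ with $x$ large. The left-hand side is at most $2x\ln x$. If $y\le x/2$, the second term in the bracket is at least $cx\ln x$. If $y>x/2$, the first term is.
\end{proof}

\end{document}
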